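\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\cal F}}
\newcommand{\bD}{\overline{D}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}

\renewcommand{\thesubsection}{\arabic{subsection}}
\renewcommand{\theequation}{\thesubsection.\arabic{equation}}
\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nsubsection}{\setcounter{equation}{0}\subsection}

\begin{document}
\title{Reflected BSDEs in domains with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward stochastic differential equations with normal
reflection in a bounded domain of $\R^m$ of class $C^3$. We show that
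if the domain has at least one hole, of any shape and size, then a
solution exists for every Lipschitz generator and every terminal
value. No smallness, Markov or star-shape condition is imposed. The
hole cannot be dispensed with: for each $m\ge3$ we construct a smooth
domain in which an equation with a smooth deterministic generator has
no solution.
\end{abstract}
{\em MSC 2020 subject classifications:} primary 60H10; secondary
60G44, 53C22.
\medskip\\
{\em Keywords:} Reflected backward stochastic differential equation,
non-convex domain, martingale with prescribed terminal value, totally
convex set.

\nsubsection{Introduction}

This paper deals with the existence of solutions of multidimensional
reflected backward stochastic differential equations (RBSDEs) whose
constraint is not convex.

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented
natural filtration $\mathbb F=\{\FF_t\}$. Let $D\subset\R^m$, $m\ge2$,
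be a bounded domain with inward unit normal $\mathbf n$. Given a
generator $f$ and an $\FF_T$-measurable $\xi$ with values in $\bD$, we
look for an adapted triple $(Y,Z,k)$ such that
\begin{equation}\label{eq1.1}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\int_t^T\mathbf n(Y_s)\,dk_s
-\int_t^TZ_s\,dB_s,\quad t\in[0,T],
\end{equation}
where $k$ is increasing and
\begin{equation}\label{eq1.2}
Y_t\in\bD,\quad t\in[0,T],\qquad
\int_0^T\mathbf 1_{\{Y_s\in D\}}\,dk_s=0.
\end{equation}

In dimension one the constraint is a barrier, and the question of which
barriers are admissible has a complete answer. Continuous barriers were
treated in \cite{EKPPQ}, and Klimsiak, Rzymowski and S\l omi\'nski
\cite{KRzS} showed that no regularity beyond optionality is needed.
Their proofs rest on comparison and on the Snell envelope. In higher
dimensions neither tool is available, and the main difficulty is the
shape of the constraint. Convex domains were treated in \cite{GP}, and
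convex regions depending on time in \cite{KRoS}.

Much less is known without convexity. The reflection term is then
quadratic in $Z$, and for $f=0$ equation (\ref{eq1.1}) asks for a
martingale with prescribed terminal value in a manifold with boundary.
For martingales in manifolds see \cite{Da,Ke,Pi}, and for Markovian
BSDEs in compact manifolds see \cite{CY}. The closest earlier papers are
\cite{CNR} and \cite{ACNR}. Chassagneux, Nadtochiy and Richou \cite{CNR}
solve (\ref{eq1.1}) in weakly star-shaped domains, provided that the
data are Markovian or satisfy a smallness condition. Arnaudon,
Chassagneux, Nadtochiy and Richou \cite{ACNR} prove well-posedness in
simply connected planar domains. We know of no published result for
arbitrary terminal values in a non-convex domain of dimension $m\ge3$,
even for a spherical shell.

We call a bounded component of $\R^m\setminus\bD$ a {\em hole}. Our
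main result (Theorem \ref{main}) says that {\em if $D$ is of class $C^3$
and has a hole, then {\rm(\ref{eq1.1}), (\ref{eq1.2})} has a solution
for every $\xi$ and every Lipschitz $f$ with $f(\cdot,0,0)$ bounded}.
The hypothesis on $D$ is purely topological. In particular, every
bounded $C^3$ domain acquires this property when an arbitrarily small
ball is removed from it. Some hypothesis is needed: in Theorem
\ref{counter} we give, for each $m\ge3$, a $C^\infty$ domain, a smooth
deterministic $f$ and a finitely valued $\xi$ for which there is no
solution. A small ball removed anywhere from that domain restores
existence.

The solutions in both theorems are bounded continuous semimartingales.
As in \cite[Definition 3.1]{KRzS} for $p>1$, no moments of $Z$ and $k$
are required. We do not prove that our solutions have the square
integrability obtained in \cite{CNR}. Uniqueness cannot be expected,
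because two geodesics passing on opposite sides of a hole give two
solutions with the same terminal value (see Lemma \ref{geo}).

The proof uses neither penalization nor global a priori estimates. We
deform the terminal value of a known solution during the last instants
before $T$. A sufficiently small deformation is always possible, if the
meaning of ``small'' may depend on $\omega$. It is also possible to move
the terminal value to the ends of a geodesic passing through it. By
transfinite iteration, solvability passes from $\xi_0$ to $\xi$ whenever
$\xi_0$ lies in the closed totally convex hull of $\xi$ (Theorem
\ref{transfer}). In the Appendix we show that in a domain with a hole
all these hulls have a point in common. The use of the last instants
recalls Dudley's representation theorem \cite{Du}. Totally convex sets,
and the fact that they carry the topology of the ambient space, come
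from Cheeger and Gromoll \cite{CG}.

\nsubsection{Preliminaries}

Throughout, $D$ is a bounded connected open set with $C^3$ boundary. We
fix $\phi\in C^3_b(\R^m)$ which is positive in $D$, negative outside
$\bD$, and equal to the signed distance near $\partial D$. Thus
$\nabla\phi=\mathbf n$ on $\partial D$. There is $c>0$ such that
\begin{equation}\label{ext}
\langle\mathbf n(y),y-y'\rangle\le c|y-y'|^2,\quad
y\in\partial D,\ y'\in\bD.
\end{equation}
We write $\|z\|^2=\tr(z^*z)$. The generator is progressively measurable,
and for some $\lambda\ge0$ it satisfies
\begin{enumerate}
\item[(H1)] $|f(t,y,z)-f(t,y',z')|\le\lambda(|y-y'|+\|z-z'\|)$ for all
$t,y,y',z,z'$,
\item[(H2)] $|f(t,0,0)|\le\lambda$ for all $t$.
\end{enumerate}
Constants denoted by $C$ depend only on $D$ and $\lambda$, unless the
context indicates otherwise.

\begin{definition}
Let $\sigma\le\tau$ be stopping times. A triple $(Y,Z,k)$ of
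progressively measurable processes is a {\em solution on}
$[\sigma,\tau]$ if
\begin{enumerate}[(a)]
\item $Y$ is continuous with values in $\bD$, and
$\int_\sigma^\tau\|Z_t\|^2dt<\infty$ a.s.,
\item $k$ is continuous and increasing, $k_\sigma=0$, and $dk$ is
carried by $\{t:Y_t\in\partial D\}$,
\item $dY_t=-f(t,Y_t,Z_t)\,dt-\mathbf n(Y_t)\,dk_t+Z_t\,dB_t$ on
$[\sigma,\tau]$.
\end{enumerate}
A solution on $[0,T]$ with $Y_T=\xi$ is a solution of
RBSDE$(\xi,f,D)$.
\end{definition}

Since $Y$ determines $Z$ and $k$, we often speak of the solution $Y$.
Solutions on adjacent intervals can be concatenated. For two solutions
we put
\[
\mathsf d_{[a,b]}(Y,Y')=\sup_{a\le t\le b}|Y_t-Y'_t|
+\Big(\int_a^b\|Z_t-Z'_t\|^2dt\Big)^{1/2},\qquad
\mathsf d=\mathsf d_{[0,T]}.
\]

\begin{lemma}\label{compl}
If $Y^j$ are solutions on $[0,T]$ and
$\sum_j\mathsf d(Y^j,Y^{j+1})<\infty$ a.s., then $\{Y^j\}$ converges in
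$\mathsf d$ to a solution.
\end{lemma}
\begin{proof}
The pairs $(Y^j,Z^j)$ converge in $\mathsf d$. For every solution,
It\^o's formula gives
\begin{equation}\label{phi}
d\phi(Y_t)=-dV_t-dk_t+\langle\nabla\phi(Y_t),Z_t\,dB_t\rangle,
\end{equation}
where
\begin{equation}\label{V}
dV_t=\big[\langle\nabla\phi(Y_t),f(t,Y_t,Z_t)\rangle
-\tfrac12\tr\big(Z_t^*\nabla^2\phi(Y_t)Z_t\big)\big]\,dt.
\end{equation}
Hence $\{k^j\}$ converges uniformly in probability. We can therefore
pass to the limit in $\int\nabla\phi(Y^j)\,dk^j$, in the equality
$\int\phi(Y^j)\,dk^j=0$, and in the equation.
\end{proof}

Let $\varrho(x,y)$ be the infimum of the lengths of paths in $\bD$
joining $x$ and $y$. This metric is equivalent to the Euclidean one. A
{\em geodesic} is a path in $\bD$ of constant speed which is locally
shortest. Constant paths are allowed, and the endpoints of a geodesic may
coincide. Geodesics form a $\sigma$-compact set of continuous paths. We
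use the following known facts (see \cite{ABB1,ABB2,Ly} and
\cite[Chapters II.1, II.2]{BH}).
\begin{enumerate}
\item[(G1)] A geodesic $\gamma$ is of class $C^{1,1}$, and
$\gamma''=-\kappa\,\mathbf n(\gamma)$ a.e., where $\kappa\ge0$ is
bounded and vanishes when $\gamma\in D$.
\item[(G2)] The space $(\bD,\varrho)$ has curvature bounded above. In
particular, there is $r_0>0$ with the following properties. Points at
distance at most $r_0$ are joined by a unique shortest path, which
depends continuously on them. Balls of radius at most $r_0$ are convex.
If a closed set contains all shortest paths between its points, then
the nearest point projection onto it is single-valued and continuous
within distance $r_0$.
\end{enumerate}

\begin{definition}
A set $S\subset\bD$ is {\em totally convex} if it contains every
geodesic whose endpoints belong to $S$. The smallest closed totally
convex set containing $x$ is denoted by $\mathcal C(x)$.
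\end{definition}

It\^o's formula for $C^{1,1}$ functions of one variable and (G1) give
the following lemma.

\begin{lemma}\label{geo}
Let $\gamma:[-1,1]\to\bD$ be an $\FF_t$-measurable random geodesic, and
let $M$ be a martingale on $[t,T]$ with values in $[-1,1]$. Then
$\gamma(M)$ is a solution on $[t,T]$ with generator zero.
\end{lemma}

For a continuous adapted process $A$ of finite variation $|A|$ on
$[\sigma,\tau]$, starting from zero, we set
\[
\|A\|_*=\sup_s\big\|E(|A|_\tau-|A|_s\,|\,\FF_s)\big\|_\infty,\qquad
\|Z\|^2_{\rm BMO}=\Big\|\int_\sigma^{\cdot}\|Z_t\|^2dt\Big\|_*,
\]
where $s$ runs over the stopping times in $[\sigma,\tau]$. The processes
with $\|A\|_*<\infty$ form a Banach space. The energy inequalities
$E((|A|_\tau-|A|_s)^n|\FF_s)\le n!\,\|A\|_*^n$ show that
\begin{equation}\label{khas}
E(e^{|A|_\tau-|A|_s}|\FF_s)\le2\quad\mbox{if }\|A\|_*\le1/2.
\end{equation}

Let $\zeta\ge0$ be bounded and $\FF_\tau$-measurable, and let $V$ be real
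with $\|V\|_*<\infty$. By \cite{EKPPQ}, the one-dimensional reflected
equation
\begin{equation}\label{scalar}
dG=-dV-dl+U\,dB,\quad G_\tau=\zeta,\quad G\ge0,\quad
\int_\sigma^\tau G\,dl=0
\end{equation}
has a unique square integrable solution, and $l=l(V)$ is continuous and
increasing. The next lemma is a form of the $L^1$ contraction principle
for monotone equations (cf.\ \cite{BS}).

\begin{lemma}\label{L1}
For fixed $\zeta$ we have $\|l(V)-l(V')\|_*\le\|V-V'\|_*$ and
$\|l(V)\|_*\le\|V\|_*$.
\end{lemma}
\begin{proof}
Put $X=G-G'$. Let $L^0$ and $L^{0-}$ be the local times of $X$ at $0$ and
$0-$. By \cite[Theorem VI.1.7]{RY},
\[
dL^0-dL^{0-}=-2\cdot\mathbf 1_{\{X=0\}}\,d(V-V'+l-l').
\]
Hence $\frac12(dL^0+dL^{0-})\ge\mathbf 1_{\{X=0\}}(d|l-l'|-d|V-V'|)$. On
$\{X>0\}$ we have $dl=0$, and on $\{X<0\}$ we have $dl'=0$. Tanaka's
formula therefore gives $d|X|\ge d|l-l'|-d|V-V'|+dN$ for a martingale
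$N$. Since $X_\tau=0$, the first inequality follows by conditioning. The
second holds because $l(0)=0$.
\end{proof}

\nsubsection{Local solutions and small perturbations}

We first solve the equation in a small ball. The contraction argument is
of the type used for quadratic BSDEs with small data in \cite{Te}. The
use of exponential moments of $k$ for stability follows \cite{CNR}.

\begin{proposition}\label{local}
There are $r\in(0,1)$ and $C$ with the following properties. Let
$\sigma\le\tau\le\sigma+h$ be stopping times, where $h\le r^2$, and let
$x\in\bD$ be $\FF_\sigma$-measurable.
\begin{enumerate}[{\rm(i)}]
\item If $\eta\in\bD$ is $\FF_\tau$-measurable and $|\eta-x|\le r$, then
there is a solution on $[\sigma,\tau]$ with $Y_\tau=\eta$ and
$|Y-x|\le2r$.
\item Let $Y,Y'$ be solutions on $[\sigma,\tau]$ which stay within
distance $2r$ of $x$. Then for every stopping time $s\in[\sigma,\tau]$,
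\begin{equation}\label{stab}
|Y_s-Y'_s|^2+E\Big(\int_s^\tau\|Z_t-Z'_t\|^2dt\,\Big|\,\FF_s\Big)
\le C\,E\big(|Y_\tau-Y'_\tau|^4\,\big|\,\FF_s\big)^{1/2}.
\end{equation}
If $Y'$ has generator zero instead of $f$, then {\rm(\ref{stab})} holds
with $C\sqrt h$ added to the right-hand side.
\end{enumerate}
\end{proposition}
\begin{proof}
The constants in this proof do not depend on $r$, which is chosen small
at the end.

(i) For an $\R^m$-valued process $A$ with $\|A\|_*\le r$ define $(Y,Z)$
by $dY=-dA+Z\,dB$, $Y_\tau=\eta$. That is,
$Y_s=E(\eta+A_\tau-A_s|\FF_s)$. Then $|Y-x|\le2r$, and It\^o's formula for
$|Y-x|^2$ gives $\|Z\|^2_{\rm BMO}\le5r^2$. In the same way, for two such
processes,
\[
\|Y-Y'\|_\infty\le\|A-A'\|_*,\qquad
\|Z-Z'\|^2_{\rm BMO}\le2\|A-A'\|^2_*.
\]
Define $V$ by (\ref{V}). Let $(G,l)$ solve (\ref{scalar}) with
$\zeta=\phi(\eta)$. With $\Theta=\{\dist(x,\partial D)\le3r\}$, put
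\[
\Phi(A)=\int_\sigma^\cdot f(t,Y_t,Z_t)\,dt
+\mathbf 1_\Theta\int_\sigma^\cdot\nabla\phi(Y_t)\,dl_t.
\]
We have $h\le r^2$, and $\nabla^2\phi$ is Lipschitz. The conditional
Cauchy--Schwarz inequality therefore gives $\|V\|_*\le Cr^2$ and
$\|V-V'\|_*\le Cr\|A-A'\|_*$. The same bounds hold for the integrals of
$f$. By Lemma \ref{L1},
\[
\|\Phi(A)\|_*\le Cr^2,\qquad
\|\Phi(A)-\Phi(A')\|_*\le Cr\|A-A'\|_*.
\]
So for small $r$ the map $\Phi$ has a fixed point in the ball
$\|A\|_*\le r$.

Consider the corresponding $Y$. Outside $\Theta$ it stays in $D$ and
there is no reflection. On $\Theta$ we have $|\nabla\phi(Y)|=1$, so
$\phi(Y)$ satisfies (\ref{phi}) with $k=l$. Then
$\mathbf 1_\Theta(\phi(Y)-G)$ is a martingale vanishing at $\tau$. Hence
$\phi(Y)=G\ge0$ on $\Theta$, and $l$ increases only when
$Y\in\partial D$. Thus $(Y,Z,\mathbf 1_\Theta l)$ is a solution.

(ii) We first bound $Z$ and $k$. Stop the solution so that
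$\int\|Z\|^2dt$ and $k$ are bounded. Let $a$ and $b$ be the conditional
expectations, given $\FF_s$, of their increments after $s$. Note that
$|f|\le C(1+\|Z\|^2)$. Formula (\ref{phi}) gives $b\le Cr+Ca$. It\^o's
formula for $|Y-x|^2$ gives $a\le Cr^2+Cr(a+b)$. For small $r$, after
removing the localization, we get
\[
\|Z\|^2_{\rm BMO}\le Cr^2,\qquad\|k\|_*\le Cr.
\]
The same bounds hold for $Y'$.

Put $\Delta=Y-Y'$. By (H1) and (\ref{ext}),
\[
d|\Delta|^2\ge\tfrac12\|Z-Z'\|^2dt-|\Delta|^2\big(C\,dt+2c\,d(k+k')\big)
-R\,dt+dN,
\]
where $N$ is a local martingale. Here $R=0$ if $Y'$ has generator $f$,
and $R=C(1+\|Z\|)$ if it has generator zero. Multiply by
\[
\Lambda_t=\exp\big(C(t-s)+2c(k_t-k_s+k'_t-k'_s)\big).
\]
For small $r$, (\ref{khas}) gives $E(\Lambda_\tau^2|\FF_s)\le C$. Hence
the left-hand side of (\ref{stab}) is at most
\[
2E\Big(\Lambda_\tau\Big(|\Delta_\tau|^2+\int_s^\tau R\,dt\Big)
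\Big|\FF_s\Big).
\]
Since $E((\int_s^\tau R\,dt)^2|\FF_s)\le Ch$, the Cauchy--Schwarz
inequality completes the proof.
\end{proof}

From now on $r$ is fixed. The next result says that every solution
survives a small change of its terminal value. The permitted change is
exponentially small in the number of oscillations of the path.

\begin{proposition}\label{perturb}
Let $Y$ be a solution on $[0,T]$ and let $\varepsilon>0$. There are
$\FF_t$-measurable random variables $\rho_t$, $t\in(0,T]$, with
$\rho_t\ge\rho_T>0$, which have the following property. If $\eta\in\bD$
is $\FF_t$-measurable and $|\eta-Y_t|\le\rho_t$, then there is a
solution $Y'$ on $[0,t]$ with $Y'_t=\eta$ and
$E\,\mathsf d_{[0,t]}(Y,Y')\le\varepsilon$.
\end{proposition}
\begin{proof}
Let $\sigma_0=0$ and
\[
\sigma_{j+1}=\inf\{s\ge\sigma_j:|Y_s-Y_{\sigma_j}|=r/2\}
\wedge(\sigma_j+r^2)\wedge T.
\]
By continuity of $Y$, the number $N_t=\min\{j:\sigma_j\ge t\}$ is finite,
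and $N_t\le N_T$. Let $C_1\ge2$ be such that $C_1^2$ exceeds the constant
in (\ref{stab}). Put $\delta=\min(r/2,\varepsilon/3)$ and
\[
\rho_t=\delta\,(2C_1)^{-N_t}.
\]

Fix $t$ and $\eta$. Write $\tau_j=\sigma_j\wedge t$, and let $Y^0=Y$. For
$n\ge1$ we construct a solution $Y^n$ on $[0,t]$ as follows. On
$\{N_t>n\}$ it equals $Y$ on $[\tau_n,t]$. On $\{N_t\le n\}$ we have
$\tau_n=t$, and we set $Y^n_{\tau_n}=\eta$. We then solve backwards on
$[\tau_j,\tau_{j+1}]$, $j=n-1,\dots,0$, by Proposition \ref{local} with
$x=Y_{\tau_j}$.

We check by induction on $n$ that this is possible. The variables
$Y^n_{\tau_n}$ and $Y^{n-1}_{\tau_n}$ differ only on $\{N_t=n\}$, and
there by at most $\delta(2C_1)^{-n}$. By (\ref{stab}) and backward
induction on $j$, on $[\tau_j,\tau_{j+1}]$ we have
\[
\max\big(\|Y^n-Y^{n-1}\|_\infty,\ \|Z^n-Z^{n-1}\|_{\rm BMO}\big)
\le\delta\,2^{-n}C_1^{-j},\qquad j<n.
\]
In particular $|Y^n-Y|\le\delta\le r/2$. So each terminal value that we
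use lies within $r$ of the corresponding point $Y_{\tau_j}$, as
Proposition \ref{local} requires.

Summing over $j$ gives
$E\,\mathsf d_{[0,t]}(Y^n,Y^{n-1})\le3\delta\,2^{-n}$. By Lemma
\ref{compl}, $\{Y^n\}$ converges to a solution $Y'$. Finally,
$Y^n_t=\eta$ for $n\ge N_t$.
\end{proof}

\nsubsection{Existence of solutions}

In this section all solutions are defined on $[0,T]$, and ``random''
means $\FF_T$-measurable. We first split the terminal value along a
short geodesic, using a coin tossed just before $T$.

\begin{lemma}\label{short}
Let $\gamma:[-1,1]\to\bD$ be a random geodesic of length $\ell\le r/2$,
and let $Y$ be a solution with $Y_T=\gamma(0)$. Let $\vartheta$ be a
bounded random variable and let $\varepsilon>0$. Then there are a
solution $Y'$ and a random variable $\chi\in\{-1,0,1\}$ such that
$Y'_T=\gamma(\chi)$ and
\[
P(\chi=0)\le\varepsilon,\qquad|E\vartheta\chi|\le\varepsilon,\qquad
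P\big(\ell=0,\ \mathsf d(Y,Y')>\varepsilon\big)\le\varepsilon.
\]
\end{lemma}
\begin{proof}
Take $\rho_t$ from Proposition \ref{perturb}, with $\varepsilon^2/4$ in
place of $\varepsilon$. Below $t\ge T-r^2$, and all limits are limits in
probability as $t\uparrow T$.

Since $\FF_T=\bigvee_{t<T}\FF_t$, there are $\FF_t$-measurable random
geodesics $\gamma^t$, of length $\ell^t\le r/2$, such that
$\gamma^t\to\gamma$ uniformly and $\ell^t\to\ell$. Let
$\chi^t=\mathrm{sgn}(B^1_T-B^1_t)$ and $M_s=E(\chi^t|\FF_s)$. By Lemma
\ref{geo}, $X=\gamma^t(M)$ is a solution on $[t,T]$ with generator zero.
It satisfies $X_t=\gamma^t(0)$. Put
\[
\tau=\inf\{s\ge t:|Y_s-Y_t|=r\}\wedge T,\qquad
A_t=\{\tau=T,\ |\gamma(\chi^t)-Y_t|\le r\}.
\]
Then $P(A_t)\to1$.

Let $\tilde Y$ be the solution on $[t,\tau]$ given by Proposition
\ref{local} for $x=Y_t$ and the terminal value
\[
\gamma(\chi^t)\mathbf 1_{A_t}+Y_\tau\mathbf 1_{A_t^c}.
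\]
On $\{\tau<T\}$ extend $\tilde Y$ by $Y$ to $[\tau,T]$. We have
$\tilde Y_\tau-X_\tau\to0$. The $\FF_t$-measurable event
$\{\sup|\gamma^t-Y_t|\le r\}$ has probability tending to one, and on it
Proposition \ref{local}(ii) applies to $\tilde Y$ and $X$. Together with
Doob's maximal inequality this gives
\begin{equation}\label{close}
\mathsf d_{[t,T]}(\tilde Y,X)\to0.
\end{equation}
In particular $\tilde Y_t-Y_t\to0$. Since $\rho_t\ge\rho_T>0$, the event
\[
G_t=\{|\tilde Y_t-Y_t|\le\rho_t\}\in\FF_t
\]
has probability tending to one.

On $[t,T]$ define $Y'=\tilde Y$ on $G_t$, and $Y'=Y$ on $G_t^c$. Extend
$Y'$ to $[0,t]$ by Proposition \ref{perturb}. Then $Y'_T=\gamma(\chi)$
with $\chi=\chi^t\mathbf 1_{A_t\cap G_t}$, and $P(\chi=0)\to0$. As
$\chi^t$ is centred and independent of $\FF_t$,
\[
|E\vartheta\chi^t|\le E|\vartheta-E(\vartheta|\FF_t)|\to0.
\]
Hence also $E\vartheta\chi\to0$.

It remains to prove the last inequality. We have
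$P(\mathsf d_{[0,t]}(Y,Y')>\varepsilon/2)\le\varepsilon/2$. The martingale
part of $X$ has quadratic variation at most
$(\ell^t)^2\langle M\rangle_T$, and $E\langle M\rangle_T=1$. Therefore
$\mathsf d_{[t,T]}(X,Y)\to0$ on $\{\ell=0\}$. By (\ref{close}), also
$\mathsf d_{[t,T]}(Y',Y)\to0$ on $\{\ell=0\}$. It now suffices to take $t$
close to $T$.
\end{proof}

\begin{lemma}\label{long}
Let $\gamma:[0,1]\to\bD$ be any random geodesic and let $u\in[0,1]$ be a
random rational number. Let $Y$ be a solution with $Y_T=\gamma(u)$, and
let $\varepsilon>0$. Then there is a solution $Y'$ such that
$Y'_T\in\{\gamma(0),\gamma(1)\}$ and
\[
P\big(u=0,\ \mathsf d(Y,Y')>\varepsilon\big)\le\varepsilon.
\]
\end{lemma}
\begin{proof}
Choose a random integer $n\ge1$ such that $nu$ is an integer and the
length of $\gamma$ is at most $nr/4$. Put $Y^0=Y$, $u_0=u$ and
$\varepsilon_j=\varepsilon2^{-j-1}$.

Suppose that $Y^j_T=\gamma(u_j)$, where $nu_j$ is an integer. Set
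$h_j=n^{-1}\mathbf 1_{\{0<u_j<1\}}$. Apply Lemma \ref{short} to $Y^j$ and
the geodesic $s\mapsto\gamma(u_j+sh_j)$, with $\vartheta=h_ju_j$ and
$\varepsilon_j$. We obtain a solution $Y^{j+1}$ with
$Y^{j+1}_T=\gamma(u_{j+1})$, where $u_{j+1}=u_j+\chi h_j$. Moreover,
\[
Eu_{j+1}^2\ge Eu_j^2+Eh_j^2-3\varepsilon_j,\qquad
P\big(h_j=0,\ \mathsf d(Y^j,Y^{j+1})>\varepsilon_j\big)\le\varepsilon_j.
\]
The first inequality gives $\sum_jh_j^2<\infty$ a.s. Since
$h_j\in\{0,1/n\}$, almost surely $h_j=0$ for all large $j$. By the second
inequality and the Borel--Cantelli lemma,
$\sum_j\mathsf d(Y^j,Y^{j+1})<\infty$ a.s.

Let $Y'$ be the limit given by Lemma \ref{compl}. Then
$Y'_T\in\{\gamma(0),\gamma(1)\}$. On $\{u=0\}$ all the $h_j$ vanish, which
gives the required estimate.
\end{proof}

\begin{theorem}\label{transfer}
Assume {\rm(H1), (H2)}. Let $\xi_0,\xi$ be random points of $\bD$ such
that $\xi_0\in\mathcal C(\xi)$ a.s. If {\rm RBSDE}$(\xi_0,f,D)$ has a
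solution, then so does {\rm RBSDE}$(\xi,f,D)$.
\end{theorem}
\begin{proof}
{\em Step 1.} We define random closed sets $\Gamma_\alpha$, indexed by the
countable ordinals. Let $\Gamma_0=\{\xi\}$. For $\alpha>0$ let
$\Gamma_\alpha$ be the closure of the union of all geodesics with both
endpoints in $\bigcup_{\beta<\alpha}\Gamma_\beta$.

Since $\FF_T$ is complete, the projection theorem
\cite[Theorem III.23]{CV} and induction show that
$\dist(y,\Gamma_\alpha)$ is $\FF_T$-measurable for every $y$. So the graph
of $\Gamma_\alpha$ is measurable. The real numbers
$E\int_D\dist(y,\Gamma_\alpha)\,dy$ are nonincreasing in $\alpha$, and
there are uncountably many $\alpha$. Hence
$\Gamma_{\bar\alpha}=\Gamma_{\bar\alpha+1}$ a.s.\ for some countable
$\bar\alpha$. Then $\Gamma_{\bar\alpha}$ is closed and totally convex, so
it contains $\xi_0$.

The {\em rank} of a random point $\eta\in\Gamma_{\bar\alpha}$ is the least
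$\alpha$ such that $\eta\in\Gamma_\alpha$. It is a random ordinal with
countably many possible values, and it is zero exactly when $\eta=\xi$.

{\em Step 2.} Let $Y^0$ be a solution with $Y^0_T=\xi_0$. Suppose that we
have a solution $Y^j$ with $Y^j_T\in\Gamma_{\bar\alpha}$. Let $\alpha_j$
be the rank of $Y^j_T$. Let $\rho_T$ be given by Proposition
\ref{perturb} for $Y^j$ and $\varepsilon=4^{-j}$.

By measurable selection \cite[Theorem III.22]{CV}, on $\{\alpha_j>0\}$ we
can choose a random geodesic $\gamma$ and a random rational number $u$
such that
\[
\gamma(0),\gamma(1)\in\bigcup_{\beta<\alpha_j}\Gamma_\beta,\qquad
|\gamma(u)-Y^j_T|\le\rho_T.
\]
On $\{\alpha_j=0\}$ take $\gamma\equiv\xi$ and $u=0$. Proposition
\ref{perturb} gives a solution with terminal value $\gamma(u)$. Apply
Lemma \ref{long} to it with $\varepsilon=2^{-j}$, and call the resulting
solution $Y^{j+1}$. Then $\alpha_{j+1}<\alpha_j$ on $\{\alpha_j>0\}$, and
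$\alpha_{j+1}=0$ on $\{\alpha_j=0\}$. Furthermore,
\[
P\big(\alpha_j=0,\ \mathsf d(Y^j,Y^{j+1})>2^{1-j}\big)\le2^{1-j}.
\]

A strictly decreasing sequence of ordinals is finite. Hence almost
surely $\alpha_j=0$ for all large $j$. By the Borel--Cantelli lemma and
Lemma \ref{compl}, $\{Y^j\}$ converges to a solution, and its terminal
value is $\xi$.
\end{proof}

\begin{theorem}\label{main}
Let $D\subset\R^m$, $m\ge2$, be a bounded domain of class $C^3$, and let
$f$ satisfy {\rm(H1), (H2)}. Assume that $D$ has a hole or, more
generally, that $\bigcap_{x\in\bD}\mathcal C(x)\neq\emptyset$. Then
{\rm RBSDE}$(\xi,f,D)$ has a solution for every $\FF_T$-measurable $\xi$
with values in $\bD$.
\end{theorem}
\begin{proof}
By Theorem \ref{hole} in the Appendix, the first assumption implies the
second. Let $x^*$ belong to every $\mathcal C(x)$. Choose $n$ with
$T/n\le r^2$ and put $T_i=iT/n$. We show by induction that every
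$\FF_{T_i}$-measurable random point of $\bD$ is the terminal value of a
solution on $[0,T_i]$. For $i=0$ there is nothing to prove.

Assume the statement for $i$. Proposition \ref{local} gives a solution
$Y$ on $[T_i,T_{i+1}]$ with $Y_{T_{i+1}}=x^*$. By the induction
hypothesis, applied to $Y_{T_i}$, it extends to $[0,T_{i+1}]$. Theorem
\ref{transfer}, with horizon $T_{i+1}$ and $\xi_0=x^*$, now gives the
statement for $i+1$.
\end{proof}

\begin{corollary}\label{puncture}
Let $D_0\subset\R^m$, $m\ge2$, be any bounded $C^3$ domain, and let $K$ be
a closed ball contained in $D_0$. Then {\rm RBSDE}$(\xi,f,D_0\setminus K)$
has a solution for every $f$ satisfying {\rm(H1), (H2)} and every
$\FF_T$-measurable $\xi$ with values in the closure of $D_0\setminus K$.
\end{corollary}

\nsubsection{A smooth domain in which existence fails}

\begin{theorem}\label{counter}
Let $m\ge3$ and $T>0$. There exist a bounded $C^\infty$ domain
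$D\subset\R^m$, a deterministic generator
$f\in C_b^\infty([0,T]\times\R^m)$ independent of $z$, and a finitely
valued $\xi\in D$, such that {\rm RBSDE}$(\xi,f,D)$ has no solution.
\end{theorem}

The domain is a half-ball with a ring of spherical dents in its floor.
We construct a solution on $(0,T]$ which performs a random walk around
the ring, just above the floor, and has no limit at time zero. We then
show that every solution must coincide with it. The uniqueness argument
is a reflected version of the one for open hemispheres in \cite{JK,Ke}.
The walk is made adapted by coupling from the remote past, as in
\cite{ES}.

\begin{proof}
{\em Step 1. The domain.} Write $y=(x,h)\in\R^{m-1}\times\R$, and let $e$
be the last basis vector. Let $v_j$, $j\in\mathbb Z/48$, be the vertices
of a regular polygon with side $4$, centred at $0$ in the plane of the
first two coordinates. Let $\mathcal R$ be the rotation through
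$\omega=2\pi/48$ which takes $v_j$ to $v_{j+1}$. Put $e_j=v_j/|v_j|$.

Let $\psi\ge0$ be a smooth function of $x$, supported in the union of the
balls $U_j=\{|x-v_j-e_j|\le1/3\}$. We take it equal to a constant
$\delta>0$ on the concentric balls $U'_j$ of radius $1/4$. We take it so
small that $\psi\le1/10$, $|\nabla\psi|\le1/10$ and $\nabla^2\psi\le I$.
Define
\[
g_{\rm fl}=h+\psi(x),\qquad g_j=\tfrac12(|y-v_j|^2-1),\qquad
g_{\rm out}=100^2-|y|^2.
\]

Fix $0<\eta<\min(\delta,1/100)/3$. Let $\mathcal M$ be the convolution of
the function $\min$ on $\R^{50}$ with an even smooth probability density
supported in $[-\eta,\eta]^{50}$. Then $\mathcal M$ is concave, and
$\min-\eta\le\mathcal M\le\min$. Its partial derivatives are nonnegative
and sum to one. A partial derivative vanishes if its argument exceeds the
minimum by more than $2\eta$. If this happens for all arguments but one,
then $\mathcal M=\min$.

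Let $F$ be $\mathcal M$ evaluated at the fifty functions $g$. On
$\{F\ge0\}$ all these functions are nonnegative. At a zero of $F$, only
those with $g\le3\eta$ contribute to $\nabla F$. Put $O=\{|y|>50\}$, and
note that $|v_j|<31$. Near a zero lying in $O$, the function $F$ depends
only on $h$ and $g_{\rm out}$, so it is concave there. At a zero outside
$O$ we have, for some $j$,
\[
\nabla F=\alpha(e+\nabla\psi)+(1-\alpha)(y-v_j),\qquad\alpha\in[0,1].
\]
When two functions contribute, one gradient is nearly vertical and the
other is nearly horizontal. So $0$ is a regular value of $F$. We let $D$
be the component of $\{F>0\}$ whose closure contains the curves of Step
2. In this proof we write the reflection term as $\nabla F(Y)\,dk$, which
only rescales $dk$.

We need three inequalities. First, $\nabla^2F\le I$ because $\mathcal M$
is concave. Hence
\begin{equation}\label{c1}
\langle\nabla F(y),y-y'\rangle\le\tfrac12|y-y'|^2,\quad
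y\in\partial D,\ y'\in\bD.
\end{equation}
Second, $h\le3\eta$ whenever $\alpha>0$. Hence
\begin{equation}\label{c2}
\langle\nabla F,e\rangle=\alpha+(1-\alpha)h\ge h
\quad\mbox{on }\partial D\setminus O.
\end{equation}
Third, the set $\bD\cap\{h<0\}$ is contained in the union of the disjoint
compact sets $\Pi_j=\bD\cap\{x\in U_j,\ h\le0\}$. On $\Pi_j$ the affine
function $b_j=\frac12\langle y-v_j,e_j\rangle+h$ takes values in
$[1/5,2/3]$. There we also have
$\langle\nabla g_{\rm fl},\nabla b_j\rangle\ge19/20$ and
$\langle\nabla g_j,\nabla b_j\rangle=b_j$. Therefore
\begin{equation}\label{c3}
\langle\nabla F,\nabla b_j\rangle\ge b_j\ge1/5
\quad\mbox{on }\partial D\cap\Pi_j.
\end{equation}

{\em Step 2. The geodesics.} Let $\nu_j$ be the outer unit normal to the
side $[v_j,v_{j+1}]$ in the plane of the polygon. For small $\theta\ge0$
put
\[
P_j(\theta)=\tfrac12(v_j+v_{j+1})+\nu_j\cos\theta+e\sin\theta.
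\]
From $P_j(\theta)$ go parallel to the side until the line touches the
sphere $\{g_{j+1}=0\}$. Follow the tangent great circle for length
$\omega$. Then follow the tangent line up to the hyperplane bisecting
$[v_{j+1},v_{j+2}]$. Call the endpoint $Q_{j+1}(\theta)$.

We have $Q_j(\theta)=\mathcal R^jQ_0(\theta)$ and
$Q_j(\theta)=P_j(0)+O(\theta)$. The last straight part has length less
than $3$, and $\cos\omega-3\sin\omega>1/2$. So the height along the curve
lies in $[\frac12\sin\theta,\sin\theta]$. Adding the mirror image of the
curve in the hyperplane bisecting $[v_j,v_{j+1}]$, we get a curve
$\gamma_j^\theta:[-1,1]\to\R^m$ of constant speed with
\[
\gamma_j^\theta(0)=P_j(\theta),\qquad
\gamma_j^\theta(\pm1)=Q_{j\pm1}(\theta).
\]

For small $\theta$ this curve lies in $\{F\ge0\}$. Indeed, all the $g_i$
are nonnegative on it. Where $x\in U'_i$ we have $g_{\rm fl}\ge\delta$,
so either $F=g_i$ nearby or $F\ge\min-\eta\ge0$. Elsewhere on the curve
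all $g_i\ge1/100$, so either $F=g_{\rm fl}\ge0$ or $F\ge\min-\eta\ge0$.
The arcs lie on $\{F=0\}$, and there $\nabla F=y-v_i$. Thus
$\gamma^\theta_j$ has the property stated in (G1), and the conclusion of
Lemma \ref{geo} holds for it.

{\em Step 3. The data.} For $n\ge0$ let $t_n=2^{-n}T$ and
$s_n=(t_n+t_{n+1})/2$. Let $\theta_n=\theta_02^{-n^2}$, where $\theta_0>0$
is small. Let $\beta_n\ge0$ be rescaled copies of one smooth bump
function, with integral one and support in $(s_n,t_n)$. Put
\[
a(t)=\sum_{n\ge0}\beta_n(t)\big(P_0(\theta_n)-Q_0(\theta_{n+1})\big),
\qquad f(t,y)=-\sum_j\zeta_j(y)\,\mathcal R^ja(t).
\]
Here $\zeta_j$ is a smooth function with values in $[0,1]$. It equals one
near $P_j(0)$ and vanishes at distance $1/2$ or more from that point.
Since $\theta_n$ decays faster than every exponential, $f$ is smooth on
$[0,T]\times\R^m$. It vanishes on $O$ and on the sets $\Pi_j$. The last
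coordinate $a_m$ of $a$ is nonnegative.

Let $\chi_n=\mathrm{sgn}(B^1_{s_n}-B^1_{t_{n+1}})$. Identify
$\mathbb Z/48$ with $\{-23,\dots,24\}$. Put $c(j)=-1$ for $j\ge1$ and
$c(j)=1$ for $j\le0$. Consider the recursion
\[
J_n=J_{n+1}+c(J_{n+1})\chi_n\pmod{48},\qquad J_n\equiv n\pmod 2.
\]
A run of $24$ signs $+1$ brings every state to $\{0,1\}$, and parity then
determines the state. Almost surely such runs occur with arbitrarily
large indices. So the recursion has a unique solution, and $J_n$ is a
function of $\{\chi_i:i\ge n\}$. In particular $J_n$ is
$\FF_{t_n}$-measurable.

Define $X$ on $(0,T]$ by
\begin{align*}
X_t&=\gamma^{\theta_{n+1}}_{J_{n+1}}\big(c(J_{n+1})E(\chi_n|\FF_t)\big),
&&t\in[t_{n+1},s_n],\\
X_t&=Q_{J_n}(\theta_{n+1})+\int_{s_n}^t\mathcal R^{J_n}a(s)\,ds,
&&t\in[s_n,t_n].
\end{align*}
On the second interval $X$ stays near $P_{J_n}(0)$, where $F=h>0$ and
$\zeta_{J_n}=1$. Hence $X$ is a solution on every $[t_n,T]$, and
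$X_{t_n}=P_{J_n}(\theta_n)$. Put $\xi=X_T$. Since
$|X_{t_n}-X_{t_{n+1}}|\ge1$, the process $X$ has no limit at $0$.

{\em Step 4. Uniqueness.} Let $[p,q]$ be one of the intervals
$[t_{n+1},s_n]$, $[s_n,t_n]$. Let $(Y,Z,k)$ be any solution on $[p,q]$
with $Y_q=X_q$. We show that $Y=X$ on $[p,q]$. It then follows by
induction that a solution of RBSDE$(\xi,f,D)$ equals $X$ on $(0,T]$. This
contradicts its continuity at $0$.

First, $k$ does not increase while $Y\in O$. Indeed, $F(Y)$ is a
nonnegative continuous semimartingale, so
$\mathbf 1_{\{F(Y)=0\}}\,dF(Y)\ge0$. On $\partial D\cap O$ we have $f=0$
and $\nabla^2F\le0$. It\^o's formula then gives
$|\nabla F(Y)|^2\,dk\le0$ on $\{Y\in O\}$.

Next, $h(Y)\ge0$. Fix $t$ and $j$, and work on the event
$\{Y_t\in\Pi_j,\ h(Y_t)<0\}$. Let $\tau$ be the first time after $t$ at
which $h(Y)=0$. Then $\tau<q$, and $Y\in\Pi_j$ on $[t,\tau]$. By
(\ref{c3}), $b_j(Y)e^{k-k_t}$ is a positive local supermartingale on
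$[t,\tau]$. Hence $e^{k_\tau-k_t}$ is integrable on this event. By
(\ref{c2}), $h(Y)e^{k-k_t}$ is a local supermartingale on $[t,\tau]$. It
is dominated by an integrable variable and vanishes at $\tau$. So
$h(Y_t)\ge0$, and the event is null.

Now put $H_t=h(Y_t)-\int_p^ta_m(s)\,ds$. By (\ref{c2}),
\[
dH\le-h(Y)\,dk+dN,
\]
where $N$ is a local martingale. Since $h(Y)\ge0$, the bounded process
$H$ is a supermartingale. For both kinds of interval, $H_q$ equals the
positive constant $\mu=h(Q_0(\theta_{n+1}))$. Hence $H\ge\mu$. As
$H\le h(Y)$, the process $He^k$ is a positive local supermartingale.
Therefore $Ee^{k_q}<\infty$. The same holds for the increasing process
$k'$ of $X$ on $[p,q]$.

Finally, let $w=(|Y-X|^2+\varepsilon^2)^{1/2}$, which is a convex function
of $Y-X$. By (\ref{c1}) and It\^o's formula, the process
\[
w_t\exp\big(\lambda t+\tfrac12(k_t+k'_t)\big)
\]
is a local submartingale, where $\lambda$ is the Lipschitz constant of
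$f$. It is dominated by a multiple of $e^{k_q}+e^{k'_q}$, so it is a
submartingale. Since $w_q=\varepsilon$, letting $\varepsilon\to0$ gives
$Y=X$.
\end{proof}

\nsubsection{Appendix. Totally convex sets}

The first lemma adapts an argument of \cite{CG} to the metric space
$(\bD,\varrho)$, using Birkhoff's curve shortening.

\begin{lemma}\label{homot}
If $S\subset\bD$ is nonempty, closed and totally convex, then the
inclusion $S\subset\bD$ induces isomorphisms of all singular homology
groups.
\end{lemma}
\begin{proof}
The set $S$ contains the shortest paths between its points, so it is
path-connected. By \cite[Proposition 4.21]{Ha}, it suffices to show that
the relative homotopy groups of $(\bD,S)$ vanish. Let $I=[0,1]$, and let
$u:I^{p-1}\times I\to\bD$ be a continuous map sending the boundary of the
cube into $S$. We deform $u$ into $S$ through maps of the same kind.

Choose an even $n$ so large that all the sets $u(s,[i/n,(i+1)/n])$ have
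$\varrho$-diameter at most $r_0/2$. Let $\mathcal P$ be the compact space
of chains $y=(y_0,\dots,y_n)$ such that $y_0,y_n\in S$ and
$\varrho(y_i,y_{i+1})\le r_0/2$. We identify a chain with the broken
geodesic through its nodes. By (G2), we can deform $u$ so that each path
$u(s,\cdot)$ becomes such a chain.

Define $\Psi:\mathcal P\to\mathcal P$ in two stages. First replace each
odd node by the midpoint of its two neighbours. Then do the same with
each even interior node, and replace $y_0$ and $y_n$ by the points of $S$
nearest to $y_1$ and $y_{n-1}$. The map $\Psi$ is continuous. By
convexity of balls, moving the nodes along shortest paths gives a homotopy
in $\mathcal P$ from the identity to $\Psi$. Chains lying in $S$ remain in
$S$ during all these deformations.

The energy $\mathcal E(y)=\sum_i\varrho(y_i,y_{i+1})^2$ satisfies
$\mathcal E(\Psi y)<\mathcal E(y)$ unless $\Psi y=y$. A fixed chain is a
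geodesic with equally spaced nodes and with endpoints in $S$. By total
convexity it lies in $S$. Then $y_0=y_1$, since $y_0$ is the point of $S$
nearest to $y_1$. So every fixed chain is constant.

For $y\in\mathcal P$, every limit point $y'$ of $\{\Psi^jy\}$ satisfies
$\mathcal E(\Psi y')=\mathcal E(y')$, and so it is constant. Thus
$\mathcal E\circ\Psi^j\downarrow0$, and the convergence is uniform by
Dini's theorem. After finitely many steps the image of $u$ therefore lies
within distance $r_0$ of $S$. We then push it into $S$ along the shortest
paths to the nearest points.
\end{proof}

\begin{theorem}\label{hole}
Let $m\ge2$ and suppose that $D$ has a hole. Let $x^*$ be a point of
maximal Euclidean norm in the union of the closures of all holes. Then
every nonempty closed totally convex set $S\subset\bD$ contains $x^*$.
\end{theorem}
\begin{proof}
There are finitely many holes, so $x^*$ exists. Let $H$ be a hole with
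$x^*\in\overline H$. Let $U$ be the component of $\R^m\setminus S$ which
contains $H$. Note that $\partial U\subset S$.

The hypersurface $\partial H\subset\bD$ is an $(m-1)$-cycle with winding
number $\pm1$ around each point of $H$. By Lemma \ref{homot} it is
homologous in $\bD$ to a cycle in $S$. This cycle has the same winding
number around the points of $H$. Winding numbers of a cycle in $S$ vanish
on the unbounded component of $\R^m\setminus S$. Hence $U$ is bounded. In
particular, $U$ does not meet the unbounded component of
$\R^m\setminus\bD$.

Suppose that $y\in U$ and $|y|>|x^*|$. Take a line through $y$
perpendicular to the vector $y$. All its points have norm at least $|y|$,
so it meets no hole. The component of its intersection with $U$ which
contains $y$ is therefore a bounded open segment lying in $\bD$. The
endpoints of this segment belong to $S$. A straight segment in $\bD$ is a
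geodesic, so $y\in S$. This is a contradiction.

Thus the open set $U$ is contained in $\{|y|\le|x^*|\}$, and hence in
$\{|y|<|x^*|\}$. So $x^*\in\overline U\setminus U\subset S$.
\end{proof}

\end{document}
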